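\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1 step}:}

\begin{document}
\title{Beyond logconcavity, uniformly in the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi$ be the first Dirichlet eigenfunction of a bounded convex domain in $\R^N$, with $\max\phi=1$. The known improvements of its logconcavity degenerate on thin domains. We prove that $(4N/3-\log\phi)^{5/6}$ is always convex, and that the additive constant must grow linearly in $N$. In the plane we prove that $(1-\log\phi)^{2/3}$ is convex. The exponent $2/3$ is optimal, and it fails in high dimensions.
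\end{abstract}

\section{Introduction}
A positive function is called logconcave if its logarithm is concave. Brascamp and Lieb \cite{BL} showed that the Dirichlet heat flow in a bounded convex domain $\Omega\subset\R^N$ preserves this property. Letting $t\to\infty$, they deduced the logconcavity of the solution $\phi=\phi_\Omega$ of
$$
-\Delta\phi=\lambda_1\phi,\quad\phi>0\quad\mbox{in }\Omega,\qquad\phi=0\quad\mbox{on }\partial\Omega,\qquad\max_\Omega\phi=1.
$$
Ishige, Salani and Takatsu \cite{IST1} refined logconcavity by means of the functions
$$
L_\alpha(s):=-(-\log s)^{1/\alpha},\qquad 0<s\le1.
$$
They call $u$ {\em $\alpha$-logconcave} if $L_\alpha(\kappa u)$ is concave for small $\kappa>0$. (Later papers write $1/\alpha$ for $\alpha$.) With $d$ the diameter of $\Omega$, the following is known.
\begin{itemize}
\item[(a)] The heat flow preserves the concavity of $L_\alpha(u)$ for $1\le\alpha\le2$ \cite{IST1}. The strongest and the weakest concavities that it preserves were later found in \cite{IST2}.
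\item[(b)] $L_2(\kappa\phi)$ is concave if $-\log\kappa\ge\frac32(\lambda_1d^2/\pi^2-1)$ (Crasta and Fragal\`a \cite{CF}). Qin, Sun and Wang \cite{QSW} obtained thresholds of the same kind for every $\alpha\ge2$.
\item[(c)] $\phi^p$ is concave for $p=c_0/(\lambda_1d^2)$, where $c_0$ is an absolute constant (Lu and Tuerkoen \cite{LT}).
\end{itemize}
The gain in (a) is lost as $t\to\infty$, because the solution has to be multiplied by $e^{\lambda_1t}$. For this reason it was asked in \cite{IST1} whether the functions $\phi_\Omega$ share a concavity stronger than logconcavity. Assertions (b) and (c) settle this for each fixed $\Omega$. However $\lambda_1d^2$ is unbounded among convex domains, so the only property that they give for all $\Omega$ at once is again logconcavity. We therefore ask:
\begin{itemize}
\item[({\bf Q1})] Are there $\alpha>1$ and $\kappa>0$ such that $L_\alpha(\kappa\phi_\Omega)$ is concave for every bounded convex domain $\Omega\subset\R^N$?
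\item[({\bf Q2})] If so, how large can $\alpha$ and $\kappa$ be?
\end{itemize}
We answer ({\bf Q1}) affirmatively, with $\alpha=6/5$ and $\kappa=e^{-4N/3}$. As for ({\bf Q2}), we show that $\kappa$ must decay exponentially in $N$, and that the best exponent in the plane is $\alpha=3/2$. In particular $\sqrt{-\log\phi}$ need not be convex, which answers a question left open in \cite{CF}. For $N\ge3$ we obtain bounds for the best exponent but not its value.

Section~2 contains a definition and a lemma on thin domains. The results are stated in Section~3 and proved in Sections~4--6.

\section{Uniform logarithmic power concavity}
\begin{definition}
Let $\alpha>1$ and $0<\kappa\le1$. The pair $(\alpha,\kappa)$ is {\em universal in $\R^N$} if $L_\alpha(\kappa\phi_\Omega)$ is concave for every bounded convex domain $\Omega\subset\R^N$.
\end{definition}
We use the following facts.
\begin{itemize}
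\item If $u=e^{-v}\le1$ is smooth and logconcave, then $L_\alpha(\kappa u)$ is concave if and only if
\begin{equation}\label{crit}
(\partial_ev)^2\le\frac{\alpha}{\alpha-1}(v-\log\kappa)\,\partial_e^2v\quad\mbox{everywhere, for all }e\in\R^N.
\end{equation}
\item A pair universal in $\R^{N+1}$ is universal in $\R^N$: consider $\Omega\times(0,1)$.
\item If logconcave functions converge in $L^2(\R^N)$ to a continuous function $u\not\equiv0$, they converge uniformly. (Apply \cite[Proposition~2]{CS} to their normalized squares.) Hence the concavity of $L_\alpha(\kappa u/\max u)$ passes to such limits.
\item By \cite[Theorem~1.5]{AC} and \cite[Corollary~5.1]{Sp} (see also \cite{CF}),
\begin{equation}\label{known}
-D^2\log\phi\ge(\pi/d)^2I,\qquad|\nabla\phi|^2\le\lambda_1(1-\phi^2).
\end{equation}
\end{itemize}
The next lemma is a form of the familiar reduction of thin domains to Schr\"odinger operators (see e.g. \cite{FS,GJ}). Recall that ground states of convex potentials are logconcave \cite{BL}.

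\begin{lemma}\label{thin}
Let $V$ be convex and bounded below in a convex domain $D\subset\R^n$. If $D$ is unbounded, assume that $V\to\infty$ at infinity. Let $u$ be the Dirichlet ground state of $-\Delta+V$ in $D$, with $\max u=1$. If $(\alpha,\kappa)$ is universal in $\R^{n+1}$, then $L_\alpha(\kappa u)$ is concave.
\end{lemma}
{\bf Proof.}
By exhaustion we can assume that $D$ is bounded and $V$ is Lipschitz. Set $h:=1-\delta^2V/(2\pi^2)$. For small $\delta>0$ the domain $\Omega_\delta:=\{(x,z):x\in D,\ 0<z<\delta h(x)\}$ is convex. Write an $L^2$-normalized function in $H^1_0(\Omega_\delta)$ as $(\delta h)^{-1/2}w(x,\zeta)$, where $\zeta=z/(\delta h)$. Its Dirichlet integral minus $\pi^2/\delta^2$ equals
$$
\int_{D\times(0,1)}\Big|\nabla_xw-\frac{\nabla h}{h}\Big(\zeta w_\zeta+\frac w2\Big)\Big|^2+(V+O(\delta^2))w^2+\frac{w_\zeta^2-\pi^2w^2}{\delta^2h^2}.
$$
Here $\nabla h=O(\delta^2)$. The integral in $\zeta$ of the last numerator is nonnegative and vanishes only for multiples of $\sin\pi\zeta$. Comparison with $u(x)\sin\pi\zeta$ shows that the minimizers are bounded in $H^1$ and converge in $L^2$ to a multiple of this function. Since $h\to1$ uniformly, so do suitable multiples of the logconcave functions $\phi_{\Omega_\delta}(x,\delta\zeta)$. We pass to the limit and take $\zeta=1/2$. $\Box$

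\section{Main results}
Our first theorem answers ({\bf Q1}).
\begin{theorem}\label{T1}
The pair $(6/5,e^{-4N/3})$ is universal in $\R^N$. That is, $(4N/3-\log\phi_\Omega)^{5/6}$ is convex for every bounded convex domain $\Omega\subset\R^N$.
\end{theorem}
A different argument gives more in the plane.
\begin{theorem}\label{T2}
The pair $(3/2,e^{-1})$ is universal in $\R^2$. That is, $(1-\log\phi_\Omega)^{2/3}$ is convex for every bounded convex domain $\Omega\subset\R^2$.
\end{theorem}
For the heat flow we obtain a gain over logconcavity which, unlike (a), survives normalization.
\begin{corollary}\label{C}
Let $\Omega$ be smooth, bounded and convex, and let $u$ be the Dirichlet heat flow of a bounded $u_0\ge0$ with $\int u_0>0$. Let $(\alpha_0,\kappa)$ be the pair in Theorem~{\rm\ref{T1}} or, if $N=2$, in Theorem~{\rm\ref{T2}}. If $1<\alpha<\alpha_0$, then $L_\alpha(\kappa u(t)/\|u(t)\|_\infty)$ is concave for all large $t$.
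\end{corollary}
The last theorem addresses ({\bf Q2}).
\begin{theorem}\label{T3}
{\rm(i)} If $N\ge2$ and $\alpha>3/2$, no pair $(\alpha,\kappa)$ is universal in $\R^N$.\newline
{\rm(ii)} If $\alpha>9/7$ and $N$ is large enough, no pair $(\alpha,\kappa)$ is universal in $\R^N$.\newline
{\rm(iii)} For any $\alpha>1$ there is $c>0$ such that, for all large $N$, every pair $(\alpha,\kappa)$ universal in $\R^N$ satisfies $\kappa\le e^{-cN}$.
\end{theorem}
Let $\alpha_N$ be the supremum of the exponents of universal pairs in $\R^N$. Then $\alpha_N$ is nonincreasing and
$$
\alpha_2=\frac32,\qquad\frac65\le\lim_{N\to\infty}\alpha_N\le\frac97.
$$
We expect the limit to be $9/7$, but we have no proof of this.

\section{Proof of Theorem~\ref{T1}}
We follow the ground state diffusion issued from a point and differentiate its law as in Otto's calculus \cite{O}. The mechanism is related to Conforti's observation \cite{Co} that logconcave measures are points of convexity of the Fisher information. No result from optimal transport is needed.

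Let $V\in C^\infty(\R^N)$ be uniformly convex, with bounded derivatives of every order $\ge2$. Adding a constant, assume that the lowest eigenvalue of $-\Delta+V$ is $0$. Let $u=e^{-v}$ be the ground state with $\min v=0$, and set $H:=D^2v$ and $\mu:=u^2/\int u^2$. Then
\begin{equation}\label{veq}
|\nabla v|^2-\Delta v=V,
\end{equation}
and $H\ge cI$ for some $c>0$ by \cite[Theorem~6.1]{BL}. Our aim is to prove
\begin{equation}\label{goal}
(\partial_ev(y))^2\le(6v(y)+8N)\,\partial_e^2v(y),\qquad y,e\in\R^N.
\end{equation}

Let $G$ be the Gauss kernel, $\eps>0$ and $\nu:=e^{\eps\Delta}\mu$. Consider the probability densities $\rho=e^{-U}$ given by
\begin{equation}\label{FP}
\partial_t\rho=\Delta\rho+2\dv(\rho\nabla v)\quad(t>\eps),\qquad\rho(x,\eps)=\mu(x)G(x-y,\eps)/\nu(y).
\end{equation}
The function $\psi:=\rho/u$ solves $\partial_t\psi=\Delta\psi-V\psi$. The logconcavity of $\psi/G(\cdot,t)$ is preserved by the heat flow \cite[Theorem~4.3]{BL} and by multiplication by $e^{-\tau V}$. Hence the Trotter formula gives
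\begin{equation}\label{K}
K:=D^2U=H+K_0+\frac1{2t}I\qquad\mbox{with }K_0\ge0.
\end{equation}

Write $Ef:=\int f\rho\,dx$ and $L:=\Delta-\nabla U\cdot\nabla$. For vector fields let $\ip\xi\eta:=E[\xi\cdot\eta]$, with norm $\|\cdot\|$, and put $\bar\xi:=E\xi$ and $\xi^\circ:=\xi-\bar\xi$. Let $\Pi$ be the orthogonal projection onto gradients and $\xi^\perp:=\xi-\Pi\xi$. Set
$$
S:=\tfrac12\nabla\log(\rho/\mu)=\nabla v-\tfrac12\nabla U,\qquad\dot f:=\partial_tf-2S\cdot\nabla f.
$$
Then $\partial_t\rho=2\dv(\rho S)$, $\frac d{dt}Ef=E\dot f$ and $\bar S=E\nabla v$. For a gradient field $\xi$ put $\xi':=\Pi\dot\xi$; on functions of $t$ alone the prime is the usual derivative. For gradient fields,
$$
\ip\xi\eta'=\ip{\xi'}\eta+\ip\xi{\eta'},\qquad\overline{\xi'}=\bar\xi\,',\qquad x'=-2S.
$$
We call a gradient field $\eta$ a {\em Jacobi field} if $\dv(\rho\eta)$ solves the equation in \eqref{FP}. We use only linear combinations of two of them. One is $S$. The other is $\nabla(-L)^{-1}f$, where $\rho f$ solves the equation with $f=\partial_eU$ at $t=\eps$; this field equals $e$ at $t=\eps$.

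\smallskip
Let us justify the computations to come. By the Feynman--Kac formula, $u(x)$ and $\psi(x,t)$ are path integrals of a weight $e^{-\mathcal A(x,\cdot)}$ which defines a uniformly logconcave measure. (For $u$ use $u=e^{\Delta-V}u$ and Brownian bridges from $x$; for $\psi$ use Brownian paths translated by $x$.) The $x$-derivatives of $\mathcal A$ are Lipschitz in the path, uniformly in $x$, and those of order $\ge2$ are bounded. The derivatives of $\log u$ and $\log\psi$ are sums of their joint cumulants. By Gaussian concentration, all derivatives of order $\ge2$ of $v$ and $U$ are therefore bounded, locally uniformly in $t$. The same argument bounds all derivatives of order $\ge1$ of $f$. Conjugation by $\sqrt\rho$ now turns $-L$ and $K-L$ into Schr\"odinger operators with quadratically growing potentials. So they are invertible (the former on functions of mean zero) in the class of $g$ such that $g\sqrt\rho$ is a Schwartz function, with smooth dependence on $t$. We work in this class.

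\begin{lemma}\label{ricc}
Set $Q(\xi,\eta):=E[H\xi\cdot\eta+\frac12\tr(D\xi D\eta)]$. For Jacobi fields we have $\ip{\xi'}\eta=-2Q(\xi,\eta)$, and the symmetric form
$$
W(\xi,\eta):=-Q(\xi,\eta)'-\frac12\ip{\xi'}{\eta'}-\frac3{8t^2}\ip{\xi^\circ}{\eta^\circ}
$$
is positive semidefinite.
\end{lemma}
{\bf Proof.}
Let $\eta$ be a Jacobi field, $A:=D\eta$ and $f:=-\dv(\rho\eta)/\rho$. Then $A$ is symmetric and $\nabla f=K\eta-L\eta$. Put
$$
p:=H\eta-\tfrac12L\eta=(DS)\eta+\tfrac12\nabla f,\qquad n:=(AS)^\perp.
$$

\step{1st} We test $\partial_t(\rho f)=\dv(\rho\nabla f+2\rho fS)$ with a function $\chi(x)$. Since $E[\chi f]=E[\nabla\chi\cdot\eta]$, we get
$$
E[\nabla\chi\cdot\dot\eta-2D^2\chi\,S\cdot\eta]=-E[\nabla\chi\cdot\nabla f]-2E[\eta\cdot\nabla(S\cdot\nabla\chi)].
$$
This means that $\eta'=-2\Pi p$, and the first assertion follows by integration by parts. Since $(DS)\eta+AS$ and $\partial_t\eta$ are gradients, $p^\perp=-n$ and $\dot\eta^\perp=-2n$. Therefore
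\begin{equation}\label{gauge}
2\ip p{\dot\eta}+2\|p\|^2=-\tfrac12\|\eta'\|^2+6\|n\|^2.
\end{equation}
Differentiating \eqref{veq} twice gives $\dot H=2H^2-D^2V-LH$. Moreover
$$
\dot A=D\dot\eta+A(2H-K),\qquad-E[(LH)\eta\cdot\eta]=-2\ip{H\eta}{L\eta}-2E\tr(AHA).
$$
Consequently
$$
Q(\eta,\eta)'=2\ip p{\dot\eta}+2\|p\|^2-\tfrac12\|L\eta\|^2-E\tr(AKA)-E[D^2V\eta\cdot\eta].
$$
Bochner's formula gives $\|L\eta\|^2\ge E\tr(AKA)$. By \eqref{gauge} and the convexity of $V$,
\begin{equation}\label{Qp}
Q(\eta,\eta)'\le-\tfrac12\|\eta'\|^2+6\|n\|^2-\tfrac32E\tr(AKA).
\end{equation}

\step{2nd} We bound $n$ by an $L^2$ estimate of H\"ormander and Helffer--Sj\"ostrand type (cf. \cite{HS}). Solve $(K-L)w=n$, and put $b_{ij}:=\partial_iw_j-\partial_jw_i$ and $\partial_i^*:=-\partial_i+\partial_iU$. Summing over repeated indices, we have $n_j=\partial_i^*b_{ij}+\partial_j\partial_i^*w_i$. The last term is a gradient and the other two are orthogonal to gradients, so $n_j=\partial_i^*b_{ij}$. From $\partial_kb_{ij}-\partial_ib_{kj}=\partial_jb_{ik}$ we get $\partial_kb_{ij}\,\partial_ib_{kj}=\frac12|\nabla b|^2$. Hence
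$$
\|n\|^2=E[\tr(b^TKb)+\partial_kb_{ij}\,\partial_ib_{kj}]\ge E\tr(b^TK_1b),\qquad K_1:=H+K_0.
$$
Since $Ax$ is a gradient, $n=(A(S+x/4t))^\perp$. By \eqref{K}, $2D(S+x/4t)=H-K_0$, and this matrix lies between $-K_1$ and $K_1$. We integrate by parts and use the antisymmetry of $b$ to obtain
$$
2\|n\|^2=E\tr\big(bA(H-K_0)\big)\le\big(E\tr(b^TK_1b)\big)^{1/2}\big(E\tr(AK_1A)\big)^{1/2}.
$$
Thus $4\|n\|^2\le E\tr(AK_1A)$, and the last two terms in \eqref{Qp} add up to at most $-\frac3{4t}E|A|^2$. Since $K\ge I/2t$, the Poincar\'e inequality gives $E|A|^2\ge\|\eta^\circ\|^2/2t$. The lemma follows. $\Box$
\medskip

From now on $\int$ without a differential means $\int_\eps^\infty dt$. For a Jacobi field, $(\|\eta\|^2)'=-4Q(\eta,\eta)\le-4c\|\eta\|^2$ and $Q(\eta,\eta)$ is nonincreasing. So both $\|\eta\|$ and $Q(\eta,\eta)$ decay exponentially. Also $\bar x$ and $\|x^\circ\|$ stay bounded. Hence no boundary terms arise at $t=\infty$ below. Set
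$$
s:=S^\circ+\frac{x^\circ}{4t},\qquad Z:=tS'+\frac12S,\qquad M:=|\bar S|^2+\|s\|^2.
$$
At $t=\eps$ we have $S=-(x-y)/4\eps$, $s=0$ and $K=I/2\eps+2H$. The bounds on $H$ give, uniformly in $y$,
\begin{equation}\label{init}
\|x^\circ\|^2=2N\eps+O(\eps^2),\qquad EU=\tfrac N2(1+\log4\pi\eps)+O(\eps)\qquad\mbox{at }t=\eps.
\end{equation}
(Use the Poincar\'e and Cram\'er--Rao inequalities for the first relation. For the second, use the maximal entropy of Gaussians and the logarithmic Sobolev inequality.)

Since $Z^\circ=(ts)'$, we have
\begin{equation}\label{Zs}
2\int\ip{Z^\circ}s=\int\|s\|^2,\qquad2\int\bar Z\cdot\bar S=-\eps|\bar S(\eps)|^2.
\end{equation}
Put $F:=\|S\|^2$. Then $F'=-4Q(S,S)$ and $2\ip ZS=(tF)'$, so the definition of $W$ gives
$$
4t^2W(S,S)+2\|Z\|^2=\tfrac32|\bar S|^2+(t^2F'-tF)'.
$$
Both $\eps F(\eps)$ and $-\eps^2F'(\eps)$ equal $N/8+O(\eps)(1+|\bar S(\eps)|^2)$. Therefore, uniformly in $y$,
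\begin{equation}\label{mono}
\int\big(4t^2W(S,S)+2\|Z\|^2\big)=\frac32\int|\bar S|^2+\frac N4+O(\eps)(1+|\bar S(\eps)|^2).
\end{equation}

\begin{lemma}\label{first}
$\displaystyle(\partial_ev(y))^2\le\partial_e^2v(y)\Big(\frac N4+6\limsup_{\eps\to0}\int M\Big)$.
\end{lemma}
{\bf Proof.}
Let $\eta$ be the Jacobi field with $\eta(\eps)=e$, and put $\vartheta:=(\eta^\circ)'-\eta^\circ/2t$. We have $(\|\eta^\circ\|^2/t)'=2\ip{\eta^\circ}\vartheta/t$ and $\eta^\circ(\eps)=0$. Integrating the definition of $W$, we find
\begin{equation}\label{budget}
\int\Big(W(\eta,\eta)+\frac{|\bar\eta'|^2}2+\frac{\|\vartheta\|^2}2+\frac{\|\eta^\circ\|^2}{2t^2}\Big)=Q(\eta,\eta)(\eps)=\partial_e^2v(y)+o(1).
\end{equation}
Let $\omega:=\ip S\eta$ and $\omega_0:=\ip{S^\circ}{\eta^\circ}$. By Lemma~\ref{ricc}, $\omega'=2\ip S{\eta'}=-4Q(S,\eta)$. Hence
\begin{align*}
2tW(S,\eta)&=\tfrac t2\omega''+\tfrac14\omega'-\ip Z{\eta'}-\tfrac3{4t}\omega_0,\\
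\omega_0'&=\tfrac1t\ip{Z^\circ}{\eta^\circ}-\tfrac1{2t}\omega_0+\tfrac12\omega'-\bar S\cdot\bar\eta',\\
\ip s{\eta^\circ}'&=\tfrac1t\ip{Z^\circ}{\eta^\circ}+\ip s\vartheta-\tfrac1{2t}\ip s{\eta^\circ}.
\end{align*}
These combine to
$$
2tW(S,\eta)+(\bar Z-\tfrac32\bar S)\cdot\bar\eta'+\ip{Z^\circ-2s}\vartheta+\tfrac1t\ip s{\eta^\circ}
=\big(\tfrac t2\omega'-\omega+\tfrac32\omega_0-2\ip s{\eta^\circ}\big)'.
$$
At $t=\eps$ we have $\omega=E\partial_ev$ and $\omega'=O(\eps^{-1/2})$. So the integral of the right-hand side is $\partial_ev(y)+o(1)$. Since $W\ge0$, the Cauchy--Schwarz inequality bounds its square by the product of \eqref{budget} and
$$
\int\Big(4t^2W(S,S)+2|\bar Z-\tfrac32\bar S|^2+2\|Z^\circ-2s\|^2+2\|s\|^2\Big).
$$
By \eqref{Zs} and \eqref{mono}, this integral equals $6\int M+N/4+o(1)$. $\Box$

\begin{lemma}\label{second}
$\displaystyle\limsup_{\eps\to0}\int M\le v(y)+\frac{5N}4$.
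\end{lemma}
{\bf Proof.}
We compare $\rho$ with the solution $\rho_*$ of \eqref{FP} issued from another point $y_*$, and then average over $y_*$. Starred quantities and their norms refer to $\rho_*$.

\step{1st} From \eqref{veq} and the formula $\eta'=-2\Pi p$ we obtain
$$
F=E\big[V+\tfrac14|\nabla U|^2\big],\qquad-S'=\nabla V+\tfrac12L\nabla U.
$$
Fix $t$, and drive the diffusions with generators $L$ and $L_*$ by the same Brownian motion. By the Krylov--Bogoliubov argument the pair $(X,Y)$ has a stationary law with marginals $\rho$ and $\rho_*$. Denote its expectation by ${\bf E}$. Since $X-Y$ has no martingale part, stationarity applied to $\nabla U_*(Y)\cdot(X-Y)$ gives
\begin{align*}
{\bf E}[L_*\nabla U_*(Y)\cdot(X-Y)]&={\bf E}[\nabla U_*(Y)\cdot(\nabla U(X)-\nabla U_*(Y))]\\
&\le\tfrac12{\bf E}[|\nabla U(X)|^2-|\nabla U_*(Y)|^2].
\end{align*}
Together with the convexity of $V$, this yields $F-F_*\ge-{\bf E}[S_*'(Y)\cdot(X-Y)]$. Put $T:=\|x^\circ\|^2/16t^2$. Then
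$$
T-T_*=\frac{{\bf E}[Y^\circ\cdot(X^\circ-Y^\circ)]}{8t^2}+\frac{{\bf E}|X^\circ-Y^\circ|^2}{16t^2}.
$$
We add the two relations, complete the square and use $2t((S^\circ)'-x^\circ/8t^2)=2Z^\circ-s$. The result is
\begin{equation}\label{breg}
(F+T)-(F_*+T_*)\ge-\bar S_*'\cdot(\bar x-\bar x_*)-\|2Z_*^\circ-s_*\|^2.
\end{equation}
On the other hand, $M=2F-(F+T)-(\|x^\circ\|^2/8t)'$. Subtracting the same identity for $M_*$ and using \eqref{init}, \eqref{Zs} and \eqref{breg}, we get
\begin{equation}\label{comp}
\int M\le2\int(F-F_*)+\int\Big(|\bar S_*|^2+4\|Z_*^\circ\|^2+\bar S_*'\cdot(\bar x-\bar x_*)\Big)+O(\eps).
\end{equation}

\step{2nd} Denote by ${\rm Av}$ the average with respect to $\nu(y_*)\,dy_*$. By \eqref{FP}, ${\rm Av}\,\rho_*=\mu$ for all $t\ge\eps$. The entropy $E\log(\rho/\mu)$ has derivative $-4F$ and tends to $0$. So \eqref{init} gives
$$
{\rm Av}\ 2\int(F-F_*)=v(y)-\int_{\R^N}v\mu\,dx+o(1)\le v(y)+o(1).
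$$
Next, ${\rm Av}\,\bar S_*=0$ and $\bar x_*'=-2\bar S_*$. Since $\nabla v$ is monotone,
$$
{\rm Av}\,(\bar S_*\cdot\bar x_*)\le\int_{\R^N}(x\cdot\nabla v)\,\mu\,dx=\frac N2.
$$
An integration by parts in $t$ then gives
$$
{\rm Av}\int\bar S_*'\cdot(\bar x-\bar x_*)\le\frac N2-2J,\qquad J:={\rm Av}\int|\bar S_*|^2.
$$
By \eqref{mono}, ${\rm Av}\int4\|Z_*^\circ\|^2\le3J+N/2+o(1)$. Thus \eqref{comp} implies
$$
\int M\le v(y)+N+2J+o(1).
$$
Finally, ${\cal L}:=\Delta-2\nabla v\cdot\nabla$ is self-adjoint in $L^2(\mu)$ and ${\cal L}x=-2\nabla v$. By Jensen's inequality and the spectral theorem,
$$
J\le\frac14\int_0^\infty\|e^{\tau{\cal L}}{\cal L}x\|^2_{L^2(\mu)}\,d\tau=\frac18(x,-{\cal L}x)_{L^2(\mu)}=\frac N8.\qquad\Box
$$

\noindent{\bf Proof of Theorem~\ref{T1}.}
Lemmas~\ref{first} and \ref{second} imply \eqref{goal}. By \eqref{crit}, $L_{6/5}(e^{-4N/3}u)$ is concave. Given $\Omega$, mollify $j\,{\rm dist}(\cdot,\Omega)$ at scale $j^{-2}$ and add $|x|^2/j$. The resulting potentials $V_j$ satisfy our assumptions, and $V_j\to0$ uniformly in $\Omega$. Their $L^2$-normalized ground states have energy at most $\lambda_1+o(1)$, and so they are precompact in $L^2(\R^N)$. Any limit vanishes outside $\Omega$, belongs to $H^1_0(\Omega)$ and has Dirichlet integral at most $\lambda_1$. It is therefore a multiple of $\phi_\Omega$, and we pass to the limit as in Section~2. $\Box$

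\section{Proofs of Theorem~\ref{T2} and Corollary~\ref{C}}
We match $\phi$ to second order with a solution in a sector and count nodal lines. Comparison with model solutions through nodal lines is a classical planar method (see e.g. \cite{CH}). For the Bessel function $J_\beta$, which is positive on $(0,\beta]$, set
$$
g_\beta(r):=\frac{rJ_\beta'(r)}{J_\beta(r)},\qquad a_\beta(r):=-rg_\beta'(r)=g_\beta(r)^2+r^2-\beta^2.
$$
\begin{lemma}\label{bessel}
Let $0<r\le\beta$, $g=g_\beta(r)$ and $a=a_\beta(r)$. Then $0<g<\beta$, $0<a<r^2/g$ and
$$
\frac{g^2}{a+g}\le2+3\log\frac{J_\beta(\beta)}{J_\beta(r)}.
$$
\end{lemma}
{\bf Proof.}
Since $(a_\beta J_\beta^2)'=2rJ_\beta^2$, we have
\begin{equation}\label{aint}
a=2r^2\int_0^\infty\exp\Big(-2\sigma-2\int_0^\sigma g_\beta(re^{-\tau})\,d\tau\Big)d\sigma>0.
\end{equation}
So $g_\beta$ decreases from $g_\beta(0)=\beta$, and $g>\sqrt{\beta^2-r^2}$. Then \eqref{aint} gives $a\le r^2/(g+1)$, whence $ra_\beta'=2(r^2-ga)>0$. It follows that $g_\beta(re^{-\tau})\le g+a\tau$. We insert this and $e^{-a\sigma^2}\ge1-a\sigma^2$ in \eqref{aint} to get
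$$
r^2\le a(g+1)+\frac{ar^2}{2(g+1)^2},\qquad\mbox{so that}\qquad\beta^2\le g(a+g)+\frac{a\beta^2}{2g^2}.
$$
Hence $g^2/(a+g)\le g^3/\beta^2+1/2$. On the other hand,
$$
3\log\frac{J_\beta(\beta)}{J_\beta(r)}\ge\frac3{\beta^2}\int_r^\beta\tau\sqrt{\beta^2-\tau^2}\,d\tau=\frac{(g^2-a)^{3/2}}{\beta^2}\ge\frac{g^3-\frac32ga}{\beta^2}\ge\frac{g^3}{\beta^2}-\frac32.\quad\Box
$$

\noindent{\bf Proof of Theorem~\ref{T2}.}
By scaling let $\lambda_1=1$. Put $v:=-\log\phi$, fix $x_0\in\Omega$, and let $P:=\nabla v(x_0)$ and $H:=D^2v(x_0)$. Then $H>0$ and $\tr H=1+|P|^2$. As in \cite{LT}, consider $R:=H^{-1}P\cdot P$. By \eqref{crit} we have to show that $R\le3v(x_0)+3$, so we can assume that $R>3$.

\step{1st} We construct the model solution. Let $h_1$ be the least eigenvalue of $H$. There is a continuous path of pairs $(\zeta,h)$ with
$$
(H-h)\zeta=P,\qquad0\le h\le h_1,
$$
which starts at $h=0$ and along which $h\to h_1$ and $|\zeta|\to\infty$. Indeed, let $h$ increase to $h_1$; if $\zeta$ stays bounded, continue by adding multiples of an eigenvector for $h_1$. Along the path set
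$$
r:=|\zeta|,\qquad g:=P\cdot\zeta\ge R,\qquad a:=hr^2,\qquad\beta^2:=g^2+r^2-a.
$$
In an orthonormal frame with first vector $-\zeta/r$ we have, for some $q\in\R$,
\begin{equation}\label{jet}
rP=\begin{pmatrix}-g\\q\end{pmatrix},\qquad r^2H=\begin{pmatrix}a+g&-q\\-q&\beta^2-g+q^2\end{pmatrix}.
\end{equation}
By Lemma~\ref{bessel}, the inequalities $r<\beta$ and $g<g_\beta(r)$ hold at $h=0$. As long as they hold, $\beta>g>3$, and so $\sigma:=q^2/(\beta^2-g+q^2)\in[0,1)$. Then \eqref{jet} gives
\begin{equation}\label{Rb}
R=g-a+\frac{a^2}{a+g-\sigma}\le\frac{g^2}{a+g}+1.
\end{equation}
Hence $2a<g^2$ and $\beta^2-r^2>g^2/2$. Also $a<a_\beta(r)<r^2/g$, that is, $hg<1$. Together these give $2h^3r^2<1$, which cannot hold along the whole path. So we reach a first point where $g=g_\beta(r)$. There $r<\beta$, $\beta>3$, $a=a_\beta(r)$, and \eqref{Rb} still holds.

Let $r_0$ be this value of $r$. Take polar coordinates $(r,\theta)$ centered at $x_0+\zeta$ in which $x_0=(r_0,\theta_0)$, where $\beta\tan\beta\theta_0=q$ and $|\beta\theta_0|<\pi/2$. Define
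$$
\Phi:=B\,\frac{J_\beta(r)}{J_\beta(\beta)}\cos\beta\theta\qquad\mbox{in}\quad\Sigma:=\{0<r<\beta,\ |\beta\theta|<\pi/2\},
$$
with $B>0$ chosen so that $\Phi(x_0)=\phi(x_0)$. The gradient and the Hessian of $-\log\Phi$ at $x_0$ are given by \eqref{jet}. So $w:=\phi-\Phi$ solves $\Delta w+w=0$ in the convex set $D:=\Omega\cap\Sigma$ and vanishes at $x_0$ to order at least three.

\step{2nd} We prove that $B\le1$. Suppose that $B>1$, and extend $\phi$ by zero. Then $w\not\equiv0$. Otherwise $\partial\Omega$ could not meet $\Sigma$, and $\phi$ would take the value $B$.

The points of $\partial D$ where $w>0$ are the points of $\partial\Sigma$ where $\phi>\Phi$. On a straight side of $\Sigma$ they form an interval, because $\Omega$ is convex. On the adjacent half of the arc we have $\Phi=B\sin\tau$, where $\tau\in[0,\pi/2]$ is the arc length from the corner. By \eqref{known}, $\arcsin\phi$ is $1$-Lipschitz. So $\arcsin\phi-\arcsin(B\sin\tau)$ is strictly decreasing while $B\sin\tau\le1$. Thus the set where $\phi>\Phi$ on this half arc is empty, or it is an interval containing the corner. It follows that
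\begin{equation}\label{two}
\partial D\cap\{w>0\}\mbox{ has at most two connected components.}
\end{equation}

Near $x_0$ the leading term of $w$ is a harmonic polynomial of degree at least three. So we can choose six sectors at $x_0$ in which the sign of $w$ alternates. Each component of $D\cap\{w\ne0\}$ has a boundary point on $\partial D$ where $w\neq0$. Otherwise $w$, restricted to that component and extended by zero, would minimize the Rayleigh quotient of $\Omega$ while vanishing on an open set. Hence through each sector there is a simple arc from $x_0$ to $\partial D$ on which $w$ keeps a strict sign, except at $x_0$.

Arcs of opposite signs meet only at $x_0$. The same is true for arcs of equal sign, since otherwise they would enclose an arc of the opposite sign. So the sign of $w$ alternates at six points of $\partial D$ in cyclic order. This contradicts \eqref{two}.

Therefore $B\le1$, and $v(x_0)\ge\log(J_\beta(\beta)/J_\beta(r_0))$. By \eqref{Rb} and Lemma~\ref{bessel}, $R\le3v(x_0)+3$. $\Box$
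\medskip

\noindent{\bf Proof of Corollary~\ref{C}.}
We have $u(t)/\|u(t)\|_\infty\to\phi$ in $C^\infty(\overline\Omega)$. By the Hopf lemma, the quotient of these two functions tends to $1$ in $C^2(\overline\Omega)$. So their logarithms differ by $o(1)$ in $C^2(\overline\Omega)$. By the first inequality in \eqref{known}, such a perturbation changes the constant $\alpha_0/(\alpha_0-1)$ in \eqref{crit} only by $o(1)$. $\Box$

\section{Proof of Theorem~\ref{T3}}
{\bf Proof of (i).}
The ground state of $V(x)=x$ on $(0,\infty)$ is a translate of the Airy function, so $-\log u\sim\frac23x^{3/2}$ as $x\to\infty$. If $\alpha>3/2$, then $(-\log\kappa u)^{1/\alpha}$ tends to infinity sublinearly and cannot be convex. Now apply Lemma~\ref{thin}. $\Box$
\medskip

\noindent{\bf Proof of (ii).}
Assume that in every dimension some pair $(\alpha,\kappa)$ is universal. We show that $\alpha\le9/7$. For $y\in\R^{k+1}$ with $k\ge3$, let $r:=|y|$ and let $\theta$ be the angle between $y$ and a unit vector $e$. Fix $\theta_0\in(0,\pi/2)$. The function $\ell(y):=r\sin(\theta_0-\theta)$ is concave. So $V:=x^3/\ell(y)^2$ is convex in $I\times\{\theta<\theta_0,\ r<1\}$ for any interval $I\Subset(0,\infty)$. Let $u$ be the ground state and $\lambda$ its eigenvalue.

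Let $\Lambda(x)$ be the first Dirichlet eigenvalue of $-\Delta_{S^k}+x^3/\sin^2(\theta_0-\theta)$ in the cap $\{\theta<\theta_0\}$. Define $\beta(x)>1$ by $\beta(\beta+k-1)=\Lambda$.

\step{1st} We claim that
\begin{equation}\label{exp}
\lim_{r\to0}\frac{\log u(x_0,re)}{\log r}=\beta(x_0),\qquad x_0\in I.
\end{equation}
We use the comparison principle for $-\Delta+V-\lambda$ in the proper subdomain where $|x-x_0|<\delta$ and $r<r_0$.

Let $b>\beta(x_0)$. Let $\Theta$ be the first eigenfunction in a slightly smaller cap, with $x=x_0+\delta$. For small $\delta$ its eigenvalue is less than $b(b+k-1)$. Then $r^b\Theta\cos(\pi(x-x_0)/2\delta)$ is a subsolution for small $r_0$. Hence $u(x_0,re)\ge cr^b$.

Let $1<b<\beta(x_0)$. Now let $\Theta>0$ be the first eigenfunction on the whole sphere, with $x=x_0-\delta$ and with the potential truncated at a large level and extended by that level outside the cap. Its eigenvalue $\Lambda_1$ can be made larger than $b(b+k-1)$. The function $w:=(r+(x-x_0)^2)^b\Theta$ satisfies
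$$
(-\Delta+V-\lambda)w\ge\Big(\frac{\Lambda_1-b(b+k-1)}{r^2}-\frac Cr\Big)w\ge0
$$
for small $r_0$. It is bounded away from zero where $|x-x_0|=\delta$ or $r=r_0$. Hence $u(x_0,re)\le Cr^b$, and \eqref{exp} follows.

By Lemma~\ref{thin} and \eqref{exp}, $\beta^{1/\alpha}$ is convex in $(0,\infty)$.

\step{2nd} The number $(\beta+\frac{k-1}2)^2$ is the first Dirichlet eigenvalue of
$$
-\frac{d^2}{d\theta^2}+\frac{(k-1)(k-3)}{4\sin^2\theta}+\frac{x^3}{\sin^2(\theta_0-\theta)}\qquad\mbox{in }(0,\theta_0).
$$
Put $x^3=k^2X^3/4$ and let $k\to\infty$. The eigenvalue is asymptotic to the minimum of the potential, so
$$
\frac{2\beta}k\to\min_\theta\Big(\frac1{\sin^2\theta}+\frac{X^3}{\sin^2(\theta_0-\theta)}\Big)^{1/2}-1.
$$
Next put $\theta_0=\pi/2-\delta$, $X^3=\delta^4\xi^3$ and $\theta_0-\theta=\delta\xi\tau$. As $\delta\to0$, the right-hand side multiplied by $2/\delta^2$ tends to
$$
j(\xi):=\min_{\tau>0}\big[(1+\xi\tau)^2+\xi\tau^{-2}\big].
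$$
Thus $j^{1/\alpha}$ is convex in $(0,\infty)$. As $\xi\to0$, the minimizer is $\tau=1+O(\xi)$ and $j=1+3\xi+\xi^2+O(\xi^3)$. The coefficient of $\xi^2$ in $j^{1/\alpha}$ is $\frac1\alpha[1-\frac92(1-\frac1\alpha)]$. It must be nonnegative, that is, $\alpha\le9/7$. $\Box$
\medskip

\noindent{\bf Proof of (iii).}

\step{1st} We show that $(\alpha,1)$ fails to be universal in some dimension. Fix $b,\gamma\in(0,1)$ and a smooth even cutoff function $\zeta$, equal to $1$ on $[-1,1]$. For $(x,y)\in\R\times\R^k$ set
$$
v:=\frac{|y|^2+\gamma x^2}2+\chi f(x),\qquad f(x):=\zeta\Big(\frac xl\Big)\sqrt{b^2+x^2},\qquad\chi:=e^{-B\sigma},\qquad\sigma:=\frac{|y|^2}k.
$$
Then $e^{-v}$ is the ground state of
$$
V:=|\nabla v|^2-\Delta v=|y|^2-k+V_0(x,\sigma)+\frac{4B^2\sigma}k(\chi^2f^2-\chi f),
$$
where $V_0:=(\gamma x+\chi f')^2-\gamma-\chi f''+(2-4\sigma)B\chi f$. We choose $B$, $l$ and $k$ large, in this order.

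For $|x|\le l$ we have $0<f''\le1/b$ and $(1+|x|)|f'''|+|f''''|\le Cf''$. Hence
$$
\partial_x^2V_0\ge2\gamma^2+\big[(2-4\sigma)B-C\big]\chi f'',
$$
with $C$ depending only on $b$. For large $B$ this is at least $\gamma^2$, as one sees by treating $\sigma\le1/4$ and $\sigma\ge1/4$ separately. For $|x|\ge l$ we have $\partial_x^2V_0=2\gamma^2+O(1/l)\ge\gamma^2$. Finally, as $k\to\infty$, uniformly in $(x,y)$,
$$
\partial_x^2V\ge\gamma^2-O(1/k),\qquad\partial_x\nabla_yV=O(k^{-1/2}),\qquad D_y^2V\ge(2-O(1/k))I.
$$
So $V$ is uniformly convex for large $k$. Then $v$ is convex and even, and its minimum is $v(0,0)=b$.

If $(\alpha,1)$ were universal in every dimension, Lemma~\ref{thin} with $y=0$ would show that $(\gamma x^2/2+\sqrt{b^2+x^2}-b)^{1/\alpha}$ is convex on $[-1,1]$. Letting $b,\gamma\to0$, we would find that $|x|^{1/\alpha}$ is convex, which is false.

\step{2nd} By \eqref{crit} there are a bounded convex domain $\Omega$ in some $\R^n$, a point $x\in\Omega$ and a vector $e$ such that $v:=-\log\phi_\Omega$ satisfies
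$$
c_1:=\frac{\alpha-1}\alpha\,\frac{(\partial_ev(x))^2}{\partial_e^2v(x)}-v(x)>0.
$$
Let $(\alpha,\kappa)$ be universal in $\R^N$ with $N\ge n$, and put $m:=\lfloor N/n\rfloor$. Apply \eqref{crit} to the product $\Omega^m$, at $(x,\dots,x)$ and in the direction $(e,\dots,e)$. This gives $-\log\kappa\ge mc_1\ge c_1N/(2n)$. $\Box$

\end{document}
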